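\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Zariski density of quantum representations\\ from the vacuum vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Funar's theorem that the $SO(3)$ quantum
representation in genus $g\geq 3$ and prime level $p\geq5$ has discrete
Zariski dense image in the group $\G_p$ obtained by restriction of
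scalars. The Larsen--Wang density theorem is a consequence of the proof
rather than an input. Funar's statement also asserts topological density
in every simple factor of $\G_p(\R)$. We show that this is false for
$p=5$. For $p\geq7$ we prove it for the compact factors and for one
non-compact factor, and leave the other factors undecided.
\end{abstract}

\section{Introduction and statements}

This note determines the Zariski closure of the quantum representations of
mapping class groups at prime level by elementary means. The result is due
to Funar \cite{Fu}. Together with strong approximation, it produces many
finite quotients of mapping class groups.

The proof in \cite{Fu} and the independent work of Masbaum and Reid
\cite{MRe} both start from the theorem of Larsen and Wang \cite{LW} that,
at the unitary root of unity, the image is dense in the projective unitary
group (see \cite{FLW} for $p=5$). Most of the difficulty lies in that
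theorem. Its proof uses tensor indecomposability, the characters and
subgroups of $SL_2(\F_p)$, tables of representations of simple Lie groups
and induction on the genus. Detcherry, Godfard and Santharoubane
\cite{DGS} recently gave another proof, valid also for punctured surfaces,
which relies on Howe's classification of weight-multiplicity-free
representations. To treat all Galois conjugates together, \cite{Fu} then
uses the automorphisms of unitary groups and a Hall lemma, while
\cite{MRe} uses adjoint trace fields.

We need none of these tools. By recoloring trivalent graphs, we show that
the twists along the meridians of a handlebody act irreducibly on the
orthogonal complement of the vacuum vector. One Gauss sum then shows that
the mapping class group acts irreducibly on traceless matrices, and one
matrix coefficient separates the Galois conjugates.

We now fix the notation. Let $g\geq3$, let $p\geq5$ be prime, and let $M_g$
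be the mapping class group of the closed oriented surface $\Sigma_g$. Let
$\zeta$ be the $p$-th root of unity with $\zeta^2=-e^{i\pi/p}$, and put
$K=\Q(\zeta)$. The $SO(3)$-TQFT of \cite{BHMV} at $A=-\zeta$ provides a
complex vector space $V$ of dimension $N$, a positive definite Hermitian
form $\langle\,,\rangle$ on $V$, and a projective unitary representation
$\rho_p$ of $M_g$ on $V$. All three are defined over $K$.

\begin{definition}
We write $\Gamma=\widetilde\rho_p(\widetilde{M_g})\subset SL_N(K)$ for the
image of the linear lift of $\rho_p$ to the usual central extension of
$M_g$. We write $\G_p$ for the restriction of scalars, from
$\Q(\zeta+\zeta^{-1})$ to $\Q$, of the special unitary group of the form.
\end{definition}

For the inclusion $\Gamma\subset SL_N(K)$ see \cite{DW} and
\cite[\S3]{MRe}. When $p\equiv1\pmod 4$ we take the perfect central
extension and the version of the theory defined over $\Z[\zeta]$ in
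\cite[\S13]{GM}. The choice of lift plays no role in the proofs.

Let $S(p)$ contain one embedding $K\to\C$ from each complex conjugate
pair, including the identity. Then
\[
\G_p(\R)=\prod_{\sigma\in S(p)}SU^\sigma\ \subset\
\G_p(\C)=\prod_{\sigma\in S(p)}SL_N(\C),
\]
where $SU^\sigma$ is the special unitary group of the $\sigma$-conjugate
form. The group $\Gamma$ is embedded by $h\mapsto(\sigma(h))_\sigma$.

\begin{theorem}\label{ZD}
For every $g\geq3$ and every prime $p\geq5$, the subgroup $\Gamma$ of
$\G_p(\R)$ is discrete and Zariski dense. Each projection $\sigma(\Gamma)$
is either discrete or topologically dense in $SU^\sigma$, and it is dense
whenever $SU^\sigma$ is compact.
\end{theorem}

Theorem 1.1 of \cite{Fu} asserts in addition that the projections to all
non-compact factors are dense. In fact both alternatives occur.

\begin{theorem}\label{proj}
Let $g\geq3$.
\begin{enumerate}
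\item The group $\G_5(\R)$ has a non-compact factor, and the projection of
$\Gamma$ to it is discrete.
\item For every prime $p\geq7$, the group $\G_p(\R)$ has a non-compact
factor in which the projection of $\Gamma$ is topologically dense.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p\geq7$ we neither prove nor disprove density in the remaining
non-compact factors, and in this respect we fall short of the statement in
\cite{Fu}. That statement is made for $p\geq5$, but the exposition there
assumes $p\equiv3\pmod4$, and our counterexample does not cover those
primes.

The argument given for this assertion in the arXiv version of
\cite[\S3]{Fu} has a gap for every $p$, however. It finds a Burau
subrepresentation of a pure braid subgroup with dense image, and concludes
that $\sigma(\Gamma)$ is not discrete. But the Burau image is only shown
to be a quotient of a subgroup of $\sigma(\Gamma)$, and a discrete group
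can act non-discretely on an invariant subspace. The same argument is
applied there to $p=5$, where its conclusion is false. The applications in
\cite{Fu} to finite quotients, quasi-homomorphisms and property $\tau$ use
only Zariski density and are not affected.
\end{remark}

\begin{remark}
Several ideas below are borrowed. The use of the simple joint spectrum of
commuting twists is due to Roberts \cite{Ro}. Basis vectors are linked
through non-vanishing coefficients in the irreducibility proofs of
\cite{KS,KM}. Deducing density from irreducibility of the adjoint
representation is Larsen's alternative \cite{Ka}; compare \cite{Ku,KM} for
braid groups. The Fourier inversion in Lemma \ref{gauss} is the one used
to recover a quantum state from mutually unbiased bases \cite{WF}. The
infiniteness of $\Gamma$ was first proved in \cite{F99}. We reprove it by
the classical argument with an indefinite form, which was applied to
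quantum representations of punctured tori in \cite{Ko}.
\end{remark}

\section{Proof of Theorem \ref{ZD}}

\subsection{The TQFT input}

We use five standard facts. Fix a handlebody bounded by $\Sigma_g$. A
\emph{meridian} is a simple closed curve bounding a disk in it. A
\emph{spine} is the trivalent graph dual to a pants decomposition by
meridians, so each edge has its own meridian. A \emph{coloring} of a spine
assigns to each edge an element of $\{0,2,\ldots,p-3\}$, so that the
triple $(a,b,c)$ at each vertex is \emph{admissible}:
\[
|a-b|\leq c\leq a+b,\qquad a+b+c\leq 2p-4 .
\]
Put $[n]=(\zeta^{2n}-\zeta^{-2n})/(\zeta^2-\zeta^{-2})$ and
$[n]!=[1]\cdots[n]$. These numbers are totally real, and $[n]!\neq0$ for
$0\leq n<p$.

\medskip\noindent
{\bf (F1) Bases} (\cite[4.11]{BHMV}). The colorings $c$ of a spine $G$
index an orthogonal basis $u(G,c)$ of $V$, defined over $K$. The zero
coloring gives the \emph{vacuum vector} $v$, which does not depend on $G$.
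Normalize the form by $\langle v,v\rangle=1$. The squared norm of $u(G,c)$
is then the product of a factor $[c(e)+1]^{-1}$ for each edge $e$ and a
factor
\[
\theta(j+k,i+k,i+j)=(-1)^{i+j+k}\,
\frac{[i+j+k+1]!\,[i]!\,[j]!\,[k]!}{[j+k]!\,[i+k]!\,[i+j]!}
\]
for each vertex with triple $(j+k,i+k,i+j)$.

We define the \emph{block} $B(G,c,e)$ to be the span of the basis vectors
whose colorings agree with $c$ away from the edge $e$.

\medskip\noindent
{\bf (F2) Twists} (\cite[5.8]{BHMV}). The Dehn twist along the meridian of
$e$ is represented by the operator which multiplies $u(G,c)$ by
$\zeta^{(c(e)+1)^2-1}$.

We denote by $\mathcal T$ the group generated by these operators, for all
spines and all edges. It is unitary and fixes $v$.

\medskip\noindent
{\bf (F3) Flips} (\cite{BHMV,MV}). Suppose that $e$ is not a loop. Its
meridian lies in a four-holed sphere. A \emph{flip} replaces it by a curve
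of that sphere which meets it twice, and gives a spine $G'$ with a new
edge $e'$. For fixed colors on the other edges, the basis vectors of $G$
and those of $G'$ span the same block. Within this block,
$\langle u(G,c),u(G',c')\rangle$ is a non-zero multiple of the tetrahedron
coefficient
\begin{equation}\label{tet}
\frac{\prod_{i,j}[b_j-a_i]!}{\prod_k[c_k]!}
\sum_{n=\max a_i}^{\min b_j}
\frac{(-1)^n[n+1]!}{\prod_i[n-a_i]!\,\prod_j[b_j-n]!}.
\end{equation}
Here the vertices of the tetrahedron carry the four triples at the ends of
$e$ and $e'$, and the $c_k$ are the colors of its six edges. The $a_i$ are
the half-sums of the four triples, and the $b_j$ are the half-sums of the
colors along the three quadrilaterals. The twelve differences $b_j-a_i$
are the numbers $(x+y-z)/2$, where $(x,y,z)$ is a cyclic permutation of
one of the triples.

\medskip\noindent
{\bf (F4) One handle} (\cite{BHMV}; see \cite[\S1]{LW} for the matrices).
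Suppose that $\ell$ is a loop of $G$. The mapping classes supported in the
one-holed torus around $\ell$ preserve every block $B(G,c,\ell)$. On
$B(G,0,\ell)$ they act by the genus one representation, as follows.

Let $e_1=v,e_3,\ldots,e_{p-2}$ be the orthonormal basis of this block,
where $e_x$ has color $x-1$ on $\ell$. Extend the notation to all
$x\in\F_p$ by $e_{-x}=-e_x$, so that $e_0=0$. The twist $T\in\mathcal T$
along the meridian of $\ell$, and a lift $F\in\Gamma$ of the quarter turn
of the torus, satisfy
\[
Te_x=\zeta^{x^2-1}e_x,\qquad
Fe_x=\kappa\sum_{y\in\F_p}\zeta^{2xy}e_y,\qquad |\kappa|^2=\frac1p .
\]

\medskip\noindent
{\bf (F5) Integrality} (\cite{GM}). The group $\Gamma$ preserves a
$\Z[\zeta]$-lattice of full rank. Hence its matrix entries lie in
$\frac1D\Z[\zeta]$ for some integer $D$. This fact is used only for
discreteness.

\subsection{Reduction to the adjoint representations}

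Let $G_1$ be a spine consisting of a tree with a loop attached at each of
its $g$ leaves. We write matrices in the basis given by $G_1$. Let
$\ssl^\sigma$ be the space $\ssl_N(\C)$, on which $h\in\Gamma$ acts by
conjugation by $\sigma(h)$. Scalars act trivially, so this is a linear
representation of $M_g$.

\begin{proposition}\label{irr}
Each representation $\ssl^\sigma$ is irreducible.
\end{proposition}

\begin{proposition}\label{distinct}
The representations $\ssl^\sigma$, $\sigma\in S(p)$, are pairwise
non-isomorphic.
\end{proposition}

We assume these two propositions for the rest of this section. Put
$\vartheta=\frac\pi2-\frac\pi{2p}$, and define an embedding $\sigma_1$ by
$\sigma_1(\zeta^4)=e^{2i\vartheta}$. We may suppose that
$\sigma_1\in S(p)$.

\begin{lemma}\label{infinite}
The $\sigma_1$-conjugate form is indefinite, and $\Gamma$ is infinite.
\end{lemma}

\begin{proof}
Give the color $2$ to two loops of $G_1$ and to the path joining them, and
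the color $0$ to the other edges. Since $\theta(2,2,0)=[3]$, this vector
has squared norm $\theta(2,2,2)^2/[3]^3$. The image of this number under
$\sigma_1$ is negative, because $\sigma_1([3])=1-2\cos(\pi/p)<0$. As $v$
has norm $1$, the form is indefinite.

If $\sigma_1(\Gamma)$ were finite, it would also preserve a definite form.
It would then commute with the non-scalar operator relating the two forms.
The traceless part of that operator would span an invariant line in
$\ssl^{\sigma_1}$, contrary to Proposition \ref{irr}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ZD}]
The ring $\Z[\zeta]$ is discrete in $\prod_{\sigma\in S(p)}\C$, so
$\Gamma$ is discrete by (F5).

Let $L$ be the Zariski closure of $\Gamma$ in $\G_p(\C)$. Its Lie algebra
is a subrepresentation of $\bigoplus_\sigma\ssl^\sigma$. By the two
propositions, it is the sum of some of the summands. If $\ssl^\sigma$ were
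missing, the identity component of $L$ would project trivially to the
corresponding factor. Then $\sigma(\Gamma)\cong\Gamma$ would be finite,
contrary to Lemma \ref{infinite}. Since $\G_p(\C)$ is connected,
$L=\G_p(\C)$.

Finally, the topological closure of $\sigma(\Gamma)$ is a Lie subgroup of
the connected group $SU^\sigma$. Its complexified Lie algebra is invariant,
so it is $0$ or $\ssl^\sigma$. Thus $\sigma(\Gamma)$ is discrete or dense.
Being infinite, it cannot be discrete in a compact group.
\end{proof}

\section{Proof of Proposition \ref{irr}}

Extend $\sigma$ to an automorphism of $\C$. Applied to matrix entries, it
gives an equivariant semilinear bijection from
$\ssl(V)=\ssl^{\rm id}$ to $\ssl^\sigma$. It therefore suffices to treat
$\ssl(V)$, where the form is positive definite. We first study the action
of $\mathcal T$ on $V$.

\begin{lemma}\label{local}
Let $U\subset V$ be a $\mathcal T$-invariant subspace and let $G$ be a
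spine. Then $U$ is spanned by the vectors $u(G,c)$ which it contains. If
$u(G,c)\in U$ and $e$ is not a loop, then $B(G,c,e)\subset U$.
\end{lemma}

\begin{proof}
The squares of $1,3,\ldots,p-2$ are distinct modulo the prime $p$. By
(F2), the joint eigenspaces of the twists along the meridians of $G$ are
therefore the lines $\C u(G,c)$. This gives the first claim.

Flip $e$, and let $a,b$ and $a',b'$ be the other colors at the two ends of
$e'$. The smallest admissible color of $e'$ is $\max(|a-b|,|a'-b'|)$. Let
$u'\in B(G,c,e)$ be the corresponding basis vector of $G'$. At one end of
$e'$, one color is the sum of the other two, so some $b_j-a_i$ vanishes.
Whatever the color of $e$, the sum \eqref{tet} then has a single term.
This term is non-zero, since $n=a_i\leq p-2$.

Thus $u'$ has non-zero product with every basis vector of $G$ in the
block. The first claim for $G'$ gives $u'\in U$. The first claim for $G$
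then gives $B(G,c,e)\subset U$.
\end{proof}

\begin{lemma}\label{vacuum}
The group $\mathcal T$ acts irreducibly on $v^\perp$.
\end{lemma}

\begin{proof}
Fix a spine $G_0$ without loops, for instance a cycle of length $2g-2$ with
every second edge doubled. We show that every non-zero invariant subspace
$U\subset v^\perp$ contains the basis vector of $G_0$ with all colors equal
to $2$. This suffices, since $U$ and its orthogonal complement in
$v^\perp$ cannot both contain that vector.

By Lemma \ref{local}, $U$ contains some $u(G_0,c)$ with $c\neq0$.
Moreover, we stay in $U$ when we recolor a non-loop edge, or flip it and
give the new edge any admissible color. Note that $(a,a,2)$ is admissible
for every color $a>0$.

\emph{Step 1: remove the zeros.} Suppose that some edge has color $0$. By
connectedness, some such edge $e$ meets an edge of non-zero color. The
triple at that vertex is $(a,a,0)$ with $a>0$, so $e$ is not a loop. The
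triple at the other end of $e$ has the form $(b,b,0)$. Flip $e$. Each end
of the new edge meets the colors $a$ and $b$. Give it the color $|a-b|$ if
$a\neq b$, and the color $2$ if $a=b$. There is now one zero fewer.
Repeating this, we reach a coloring without zeros of some spine.

\emph{Step 2: return to $G_0$.} Undo the flips in reverse order. By (F3),
each restored edge has an admissible color. If $0$ is admissible, the
triples at its ends are $(a,a,0)$ and $(b,b,0)$ with $a,b>0$, so $2$ is
admissible too. We can therefore always choose a non-zero color, and we
arrive at a coloring of $G_0$ without zeros.

\emph{Step 3: lower the colors.} Suppose that the largest color $m$ is at
least $4$, and choose an edge with this color. The triple at each of its
ends is $(a,b,m)$ with $2\leq a,b\leq m$. Then $|a-b|\leq m-2$, so
$(a,b,m-2)$ is admissible, and we may recolor the edge by $m-2$. This
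process ends with all colors equal to $2$.
\end{proof}

Let $P$ be the orthogonal projection onto $\C v$, and put
$Q=P-\frac1N\,{\rm Id}$. The $\mathcal T$-modules $\C v$ and $v^\perp$ are
irreducible, and only the first is trivial. Schur's lemma gives
\begin{equation}\label{fixed}
\ssl(V)^{\mathcal T}=\C Q .
\end{equation}

We next use the notation of (F4) for a loop of $G_1$.

\begin{lemma}\label{gauss}
Let $X\in{\rm End}(V)$ satisfy $\langle Xhv,hv\rangle=0$ for all
$h\in\Gamma$. Then $\langle Xv,e_3\rangle=0$.
\end{lemma}

\begin{proof}
For $s,t\in\F_p$ put $f_{s,t}=\sum_{x\in\F_p}\zeta^{sx^2+tx}e_x$. For
$k\in\F_p^*$, completing the square gives
\[
FT^kFv=\kappa^2\zeta^{-k}\sum_{x,y}\zeta^{ky^2+2(x+1)y}e_x
=\kappa^2\zeta^{-k-1/k}\Big(\sum_y\zeta^{ky^2}\Big)f_{-1/k,\,-2/k}.
\]
The Gauss sum is non-zero, and $Tf_{s,t}=\zeta^{-1}f_{s+1,t}$. Hence every
$f_{s,t}$ with $t\neq0$ is a multiple of a vector of $\Gamma v$. Also
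$f_{s,0}=0$, because $e_{-x}=-e_x$. For all $s$ and $t$ we thus have
\[
0=\langle Xf_{s,t},f_{s,t}\rangle
=\sum_{x,y}\zeta^{s(x^2-y^2)+t(x-y)}\langle Xe_x,e_y\rangle .
\]
Multiply by $\zeta^{8s+2t}$ and sum over $s$ and $t$. Only the terms with
$x^2-y^2=-8$ and $x-y=-2$ survive, and these equations force
$(x,y)=(1,3)$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{irr}]
The action on $\ssl(V)$ preserves the positive definite form $\tr(XY^*)$.
It is therefore enough to show that one summand vanishes in every
invariant orthogonal decomposition $\ssl(V)=W\oplus W'$.

Both components of $Q$ are fixed by $\mathcal T$. By \eqref{fixed}, $Q$
lies in one of the summands, say $W'$. Every $X\in W$ then satisfies
$\langle Xv,v\rangle=\tr(XQ)=0$. Since $W$ is $\Gamma$-invariant, Lemma
\ref{gauss} applies and gives $\langle Xv,e_3\rangle=0$.

Hence $Wv=\{Xv:X\in W\}$ is a proper subspace of $v^\perp$. It is
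$\mathcal T$-invariant, because $\mathcal T$ fixes $v$. Lemma \ref{vacuum}
yields $Wv=0$.

The common kernel of the elements of $W$ is thus a $\Gamma$-invariant
subspace containing $v$. It also contains $Fv\notin\C v$, so it meets
$v^\perp$ non-trivially. By Lemma \ref{vacuum} again, it is all of $V$.
Therefore $W=0$.
\end{proof}

\section{Proof of Proposition \ref{distinct}}

The matrix $Q$ has rational entries. By \eqref{fixed} and Galois
conjugation, $\C Q$ is the subspace of $\ssl^\sigma$ fixed by all meridian
twists, for every $\sigma$. By Proposition \ref{irr} and Schur's lemma,
$\tr(XY)$ is the only invariant bilinear form on $\ssl^\sigma$, up to a
scalar. Consequently the ratio
\[
r(\sigma)=\frac{\tr\big(Q\,\sigma(F)\,Q\,\sigma(F)^{-1}\big)}{\tr(Q^2)}
\]
depends only on the isomorphism class of $\ssl^\sigma$. By (F4),
\[
\tr(QFQF^{-1})=|\langle Fv,v\rangle|^2-\frac1N
=\frac{2-\zeta^4-\zeta^{-4}}{p}-\frac1N .
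\]
The numerator of $r(\sigma)$ is the image of this number under $\sigma$,
and the denominator is $1-1/N$. So $r(\sigma)$ determines
$\sigma(\zeta^4+\zeta^{-4})$, which determines $\sigma$ up to complex
conjugation. This proves the proposition and completes the proof of
Theorem \ref{ZD}. \qed

\section{Proof of Theorem \ref{proj}}

In both parts the factor is $SU^{\sigma_1}$, which is non-compact by Lemma
\ref{infinite}.

For $p=5$ we have $\G_5(\R)=SU(N)\times SU^{\sigma_1}$. The projection to
the second factor is a proper map, so it sends the discrete group $\Gamma$
to a discrete group. This proves the first part.

Now let $p\geq7$. Let $\ell$ be a loop of $G_1$, and let
$\Lambda\subset M_g$ be generated by the twists along the meridian and a
longitude of the one-holed torus around $\ell$. We show that the
projective image of $\Lambda$ at $\sigma_1$ is relatively compact and
infinite. Then $\sigma_1(\Gamma)$ is not discrete, and it is dense by
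Theorem \ref{ZD}.

\medskip\noindent
\emph{Relative compactness.} By (F4), it suffices to show that the
$\sigma_1$-conjugate form is definite on each block $B(G_1,c,\ell)$. Let
$2k$ be the color of the edge adjacent to $\ell$. By (F1), the squared norm
of the vector with color $a$ on $\ell$ is
\[
\prod_{j=1}^k\frac{[a+1+j]}{[a+1-j]}
\]
times a non-zero factor independent of $a$. By admissibility, all the
integers $a+1\pm j$ lie strictly between $0$ and $p$.

For $0<n<p$ we have $(n-1)\frac\pi2<n\vartheta<n\frac\pi2$. Therefore
\[
\sigma_1\Big(\frac{[n+2]}{[n]}\Big)
=\frac{\sin((n+2)\vartheta)}{\sin(n\vartheta)}<0
\qquad\text{for }1\leq n\leq p-3 .
\]
At $\sigma_1$, the $j$-th factor of the product thus has sign $(-1)^j$,
whatever the value of $a$. So the form is definite on the block.

\medskip\noindent
\emph{Infiniteness.} There are exactly two colors $a$ for which
$(a,a,p-5)$ is admissible, namely the even integers from $(p-5)/2$ to
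$(p+1)/2$. Give one of these colors to $\ell$ and to a second loop, the
color $p-5$ to the path joining them, and the color $0$ to the other edges.
The resulting block $B(G_1,c,\ell)$ has dimension two.

Let $x,y\in PGL_2(\C)$ be the actions of the two twists on this block.
They satisfy $xyx=yxy$, so they are conjugate, and they have order $p$ by
(F2). They also satisfy $(xy)^6=1$, because this word represents the
boundary twist of the one-holed torus, which is scalar on the block.

A finite subgroup of $PGL_2(\C)$ with an element of order $p\geq7$ is
cyclic or dihedral, and its elements of order $p$ commute. If
$\langle x,y\rangle$ were finite, the braid relation would therefore give
$x=y$. Then $x^{12}=1$, a contradiction. \qed

\end{document}
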